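\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Global solutions and tip asymptotics]{Global solutions and complete tip asymptotics for the fractional porous medium equation on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $u'+(-\Delta)^{\sigma}u^{m}=0$ on a compact manifold with isolated conical singularities, for all $\sigma\in(0,1)$ and $m>0$. Non-negative, non-zero $L^{p}$ data yield global solutions that are instantly positive, smooth in space and analytic in time, and the range of $p$ for which this holds is determined exactly. At the conical tips the solutions have asymptotic expansions of infinite order. The leading exponent is independent of $\sigma$ and is attained for generic data. Under a non-resonance condition, so is the first exponent that depends on $\sigma$. This removes the restrictions on the fractional exponent, on the existence time and on the strict positivity of the data from a theorem of Roidos and Shao.
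\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal B$ be a smooth compact connected manifold of dimension $d=n+1\geq2$ whose boundary $Y$ is non-empty and may have several components. Let $g$ be a Riemannian metric on the interior that equals $dx^{2}+x^{2}h$ on a collar $(0,1)\times Y$, where $h$ is a metric on $Y$. We write $\mathbb B=(\mathcal B,g)$, denote the interior by $\mathbb B^{\circ}$, and denote by $M$ its metric completion, which has one conical tip for each component of $Y$. Let $0=\lambda_{0}>\lambda_{1}>\dots$ be the distinct eigenvalues of $\Delta_{h}$, with eigenspaces $E_{j}$, and put
$$
\alpha_{j}=\sqrt{\Big(\frac{n-1}{2}\Big)^{2}-\lambda_{j}}-\frac{n-1}{2},\qquad \alpha_{*}=\min\{\alpha_{1},2\}.
$$
Thus the functions in $x^{\alpha_{j}}E_{j}$ are harmonic on the collar. Fix a smooth cut-off function $0\leq\omega(x)\leq1$ that equals $1$ for $x\leq1/2$ and is supported in $\{x\leq3/4\}$, and let $\mathbb C_{\omega}=\omega E_{0}$.

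Denote by $A$ the Friedrichs extension of $-\Delta$. For $\sigma\in(0,1)$ and $m>0$ we set $L=A^{\sigma}$ and study the problem
\begin{equation}\label{FPME}
u'(t)+Lu^{m}(t)=0,\quad t>0,\qquad u(0)=u_{0}.
\end{equation}
A {\em strong solution} on $[0,T]$ is a non-negative $u\in C([0,T];L^{1})\cap W^{1,1}_{loc}((0,T];L^{1})$ with $u(0)=u_0$ such that, for almost all $t$, $u^{m}(t)$ is in the $L^{1}$-domain of $L$ and the equation holds. It is {\em classical} if also $u\in C^{1}((0,T];C(M))$ and $u>0$ on $(0,T]\times M$.

Roidos and Shao \cite[Theorem 1.3]{RS1} solved \eqref{FPME} for a short time, with maximal $L^{q}$-regularity in the Mellin-Sobolev spaces $\mathcal H_{p}^{s,\gamma}(\mathbb B)$. Their data are strictly positive and continuous, and they assume that $\sigma>1-\alpha_{1}/2$. For instance, on a surface with one cone point of angle at least $2\pi$ this excludes all $\sigma\leq1/2$. We first remove the restrictions on $\sigma$ and on the time.

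\begin{theorem}\label{ThMR}
Let $\sigma\in(0,1)$ and $m>0$. Choose $p,q\in(1,\infty)$ such that
$$
\frac{2\sigma}{q}<2\sigma-\frac dp<\alpha_{1},
$$
which is always possible, and let $\gamma=\frac d2-\frac dp$. For each strictly positive
$$
u_{0}\in(\mathcal H_{p}^{2\sigma,\gamma+2\sigma}(\mathbb B)\oplus\mathbb C_{\omega},\mathcal H_{p}^{0,\gamma}(\mathbb B))_{\frac1q,q}
$$
and each $T>0$, the problem \eqref{FPME} has a unique solution
$$
u\in W^{1,q}(0,T;\mathcal H_{p}^{0,\gamma}(\mathbb B))\cap L^{q}(0,T;\mathcal H_{p}^{2\sigma,\gamma+2\sigma}(\mathbb B)\oplus\mathbb C_{\omega}).
$$
\end{theorem}

For positive times much more is true, even for unbounded data that vanish on open sets. Consider the locally finite sets of exponents
\begin{align*}
\mathcal I_{0}&=\{\alpha_{j}+2k\,|\,j,k\in\mathbb N_{0}\},\\
\mathcal I&=\{\alpha_{j_{1}}+\dots+\alpha_{j_{l}}+2k+2\sigma i\,|\,l\geq2,\ j_{1},\dots,j_{l}\geq1,\ k,i\in\mathbb N_{0}\}.
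\end{align*}
For $\beta\in\mathcal I_{0}$ and $\beta\in\mathcal I$ respectively, let
$$
\mathcal P_{\beta}=\bigoplus_{\alpha_{j}+2k=\beta}x^{\beta}E_{j},\qquad
\mathcal Q_{\beta}=\bigoplus_{0\leq l\leq(\beta-2\alpha_{1})/2\sigma}x^{\beta}\log^{l}(x)\,C^{\infty}(Y),
$$
and let these spaces be $\{0\}$ for all other $\beta$. For $N>0$ let $\mathcal O^{N}$ consist of all $f\in C^{\infty}(\mathbb B^{\circ})$ such that every derivative $(x\partial_{x})^{k}\partial_{y}^{a}f$ is $O(x^{\nu})$ as $x\to0$, for every $\nu<N$. The functions with an expansion up to order $N$ form the Fr\'echet space
$$
\mathcal T^{N}=\mathcal O^{N}\oplus\bigoplus_{\beta<N}\omega(\mathcal P_{\beta}+\mathcal Q_{\beta}).
$$
We write $\pi_{\beta}f\in\mathcal P_{\beta}+\mathcal Q_{\beta}$ for the term of order $\beta$ of $f$. Let $\mathcal T_{\sigma}^{N}$ be the subspace in which $\mathcal Q_{\beta}$ is kept only for $\beta\in\mathcal I+2\sigma$. Finally, let $L^{p}_{+}$ be the set of non-negative, non-zero elements of $L^{p}=L^p(M)$. The main result is the following.

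\begin{theorem}\label{ThMain}
Let $\sigma\in(0,1)$, $m>0$, $p_{*}=d(1-m)/2\sigma$, and let $p\in[1,\infty)$ satisfy
\begin{equation}\label{adm}
p>p_{*}\quad\text{or}\quad p=p_{*}>1.
\end{equation}
For each $u_{0}\in L^{p}_{+}$ the problem \eqref{FPME} has a unique global strong solution $u$. It is classical, and for every $N>0$ the maps
$$
u:(0,\infty)\to\mathcal T^{N}\quad\text{and}\quad u^{m}:(0,\infty)\to\mathcal T_{\sigma}^{N}
$$
are real analytic. At each $t>0$, these maps and their time derivatives depend continuously on $u_{0}\in L^{p}_{+}$. As $t\to\infty$, $u(t)$ converges to the mean value $\bar u_{0}$ of $u_{0}$, exponentially fast in every continuous seminorm of $\mathcal T^{N}$.
\end{theorem}

In other words, as $x\to0$ we have
\begin{equation}\label{expansion}
u^{m}(t,x,y)\sim\sum_{j,k\geq0}x^{\alpha_{j}+2k}\phi_{jk}(t,y)+\sum_{\beta\in\mathcal I+2\sigma}\ \sum_{l\leq(\beta-2\alpha_{1})/2\sigma}x^{\beta}\log^{l}(x)\psi_{\beta l}(t,y),
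\end{equation}
with $\phi_{jk}(t)\in E_{j}$ and $\psi_{\beta l}(t)\in C^{\infty}(Y)$. The same holds for $u$ with $\mathcal I$ in place of $\mathcal I+2\sigma$, and both expansions may be differentiated term by term. In particular, $u(t,x,y)-u(t,0,y)=O(x^{\alpha_{*}})$. The rate obtained in \cite{RS1} is $O(x^{\nu})$ with $\nu<\alpha_{*}-2(1-\sigma)$. It also follows that every solution constructed in \cite{RS1} stays in its maximal regularity class for all times, see Corollary \ref{CorRS}.

The condition on the data and the first exponents in \eqref{expansion} cannot be improved.

\begin{theorem}\label{ThSharp}
Let $\sigma\in(0,1)$, $m>0$ and $p\in[1,\infty)$.\\
{\em (i)} If \eqref{adm} fails, then there is a $u_{0}\in L^{p}_{+}$ for which no strong solution is bounded at any positive time.\\
Assume now \eqref{adm}. Call a property {\em generic} if, for each $u_{0}$ in an open dense subset of $L^{p}_{+}$, it holds for all $t$ outside a discrete subset of $(0,\infty)$.\\
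{\em (ii)} For each $\beta\in\mathcal I_{0}$, generically $\pi_{\beta}u(t)\neq0$. In particular, the rate $x^{\alpha_{*}}$ is optimal.\\
{\em (iii)} If $m\neq1$ and $\alpha_{1}\notin\mathbb N$, then generically
$$
\pi_{2\alpha_{1}}u(t)\notin\mathcal P_{2\alpha_{1}}\quad\text{and}\quad\pi_{2\alpha_{1}+2\sigma}u^{m}(t)\notin\mathcal P_{2\alpha_{1}+2\sigma}.
$$
\end{theorem}

Hence, in the situation of (iii), $\sigma$ enters the exponents of \eqref{expansion} precisely at the order $2\alpha_{1}+2\sigma$. We do not claim that every element of $\mathcal I$ occurs.

Concerning earlier work on \eqref{FPME}, Roidos and Shao \cite{RS2} obtained on conic manifolds global strong solutions for bounded data of any sign, together with comparison, contraction and conservation of mass. Chang \cite{Ch} constructs weak solutions for general Dirichlet forms. These results do not give smoothness or tip asymptotics. Higher regularity in the absence of singularities is shown in \cite{VPQR} and \cite{RS3}. The exponent $p_{*}$ is the familiar Euclidean threshold for boundedness, see \cite{PQRV} and the recent study \cite{BPQ}. For $\sigma=1$ and strictly positive data, Roidos and Schrohe proved short and long time existence on conic manifolds in \cite{RSc1} and \cite{RSc2}. In \cite{RSc3} they found the tip asymptotics below order $x^{2}$; they also allow warped cones, which are not treated here. Our use of an algebra generated by asymptotic terms follows that paper. A survey of the area is \cite{Sc}.

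The proofs take place in $L^{p}$ and $C(M)$. There, the product of $L$ with a positive function generates a symmetric Markov semigroup for a modified measure, so that a theorem of Lamberton replaces the freezing of coefficients. Global existence rests on a H\"older estimate, for which we adapt an argument of Silvestre \cite{Si}, and on differential inequalities at extremal points in the manner of C\'ordoba and C\'ordoba \cite{CC}. Analyticity in time comes from the parameter trick of Angenent \cite{An}. The main step towards \eqref{expansion} is Theorem \ref{ThG}, by which a parametrix of $L$ lengthens expansions by $2\sigma$. As in Melrose's $b$-calculus \cite{Me}, we detect the terms of an expansion with the vector field $x\partial_{x}$.

Section 2 recalls the abstract results that we need. In Section 3 expansions at the tips are characterized through the heat semigroup, and Section 4 treats the fractional Laplacian. Theorem \ref{ThMR} is proved in Section 5, and Theorems \ref{ThMain} and \ref{ThSharp} in Section 6. The H\"older estimate is given in the Appendix.

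\section{Markov semigroups and maximal $L^{q}$-regularity}

Let $X_{1}\hookrightarrow X_{0}$ be densely embedded Banach spaces and $q\in(1,\infty)$. For a bounded interval $I$ put
$$
\mathbb E(I)=W^{1,q}(I;X_{0})\cap L^{q}(I;X_{1}),\qquad X=(X_{1},X_{0})_{\frac1q,q}.
$$
Then $\mathbb E(I)\hookrightarrow C(\overline I;X)$, and $X$ is the space of initial values of functions in $\mathbb E(I)$, see \cite[Section III.4.10]{Am}.

\begin{definition}[Maximal regularity]
An operator $B\in\mathcal L(X_{1},X_{0})$ has {\em maximal $L^{q}$-regularity} if, for each $T>0$, the map $v\mapsto(v'+Bv,v(0))$ is an isomorphism from $\mathbb E(0,T)$ onto $L^{q}(0,T;X_{0})\times X$.
\end{definition}

In this case, extending right hand sides by zero, we find a single constant $C_{B}$ such that
\begin{equation}\label{MR}
\|v\|_{\mathbb E(I)}+\sup_{t\in I}\|v(t)\|_{X}\leq C_{B}\big(\|v'+Bv\|_{L^{q}(I;X_{0})}+\|v(t_{1})\|_{X}\big)
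\end{equation}
for all intervals $I=(t_{1},t_{2})$ of length at most $1$ and all $v\in\mathbb E(I)$.

\begin{theorem}[{\rm Lamberton \cite{La}, Stein \cite{St}}]\label{Lamb}
Let $B\geq0$ be self-adjoint in the $L^{2}$-space of a finite measure. Assume that $e^{-tB}$ is a Markov semigroup, i.e. it preserves positivity and is contractive in $L^{\infty}$. For $p,q\in(1,\infty)$ let $-B_{p}$ be its generator in $L^{p}$. Then $B_{p}$ has maximal $L^{q}$-regularity and $1+B_{p}$ has bounded imaginary powers. Consequently, $\mathcal D(B_{p}^{\sigma})=[L^{p},\mathcal D(B_{p})]_{\sigma}$ for $\sigma\in(0,1)$.
\end{theorem}

\begin{theorem}[{\rm Cl\'ement and Li, \cite[Theorem 2.1]{CL}}]\label{ClLi}
Let $U\subset X$ be open, let $B(\cdot):U\to\mathcal L(X_{1},X_{0})$ be locally Lipschitz and let $w_{0}\in U$. If $B(w_{0})$ has maximal $L^{q}$-regularity, then for some $T>0$ the problem $w'+B(w)w=0$, $w(0)=w_{0}$, has a unique solution in $\mathbb E(0,T)$.
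\end{theorem}

A map from an open subset of a complex Banach space into a Fr\'echet space is called holomorphic if it is holomorphic with respect to each continuous seminorm. This property is preserved by partial differentiation and by continuous linear and bilinear operations.

\section{The heat semigroup on a conic manifold}

We write $\rho$ for the distance on $M$, $B_{r}(z)$ for the open balls, $|S|$ for the volume of a set $S$ and $\|\cdot\|_{p}$ for the $L^{p}$-norm. The letters $c,C$ denote positive constants that may change from line to line. We have $|B_{r}(z)|\asymp r^{d}$ for $r\leq\mathrm{diam}\,M$, and on the collar
$$
\Delta=x^{-2}\big((x\partial_{x})^{2}+(n-1)x\partial_{x}+\Delta_{h}\big).
$$

Since $d\geq2$, there are $\chi_{k}\in C_{c}^{\infty}(\mathbb B^{\circ})$ with $0\leq\chi_{k}\leq1$, $\chi_{k}\to1$ pointwise and $\|\nabla\chi_{k}\|_{2}\to0$. Hence the form domain of $A$ contains the Lipschitz functions, and $\|\nabla f\|_{2}^{2}$ is a regular strongly local Dirichlet form on $M$ with intrinsic distance $\rho$. It satisfies the scale invariant Poincar\'e inequality on balls \cite[Proposition 3.1]{ACM}. By \cite{Stu}, this and volume doubling imply that $e^{-tA}$ has a continuous kernel $H_{t}$ on $M\times M$ with
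\begin{equation}\label{Gauss}
C^{-1}t^{-d/2}e^{-C\rho(z,z')^{2}/t}\leq H_{t}(z,z')\leq Ct^{-d/2}e^{-\rho(z,z')^{2}/Ct},\quad0<t\leq1.
\end{equation}
Thus $A$ has discrete spectrum, and its kernel consists of the constants. The Markov semigroup $e^{-tA}$ is strongly continuous on $L^{p}$, $1\leq p<\infty$, and on $C(M)$. We denote the generators by $-A_{p}$ and $-A_{\infty}$. The Gaussian upper bound makes the semigroup analytic on $L^1$, see \cite[Chapter 7]{Ou}, so that by duality
\begin{equation}\label{analytic}
\|A^{k}e^{-tA}f\|_{\infty}\leq C_{k}t^{-k}\|f\|_{\infty},\quad0<t\leq1.
\end{equation}
By \eqref{Gauss}, $(1+A)^{-s}$ maps $L^{p}$ boundedly to $C(M)$ when $2s>d/p$. Therefore
$$
\mathcal D^{\infty}=\bigcap_{k}\mathcal D(A_{2}^{k})=\bigcap_{k}\mathcal D(A_{\infty}^{k})
$$
as Fr\'echet spaces, and the eigenfunctions of $A$ span a dense subspace of $\mathcal D^{\infty}$.

Let $\tilde x=\omega x+1-\omega$. By compactness and dilation invariance, there is an $\varepsilon_{0}>0$ such that each ball $B_{\varepsilon_{0}\tilde x(z)}(z)$, $z\in\mathbb B^{\circ}$, carries normal coordinates for the metric $\tilde x(z)^{-2}g$ in which this metric and its inverse are bounded in $C^{\infty}$, uniformly in $z$. We call these the {\em rescaled charts}.

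\begin{definition}[Conormal H\"older spaces]
For $s\geq0$ let $C_{b}^{s}$ be the Banach algebra of functions on $\mathbb B^{\circ}$ whose $C^{s}$-norms in the rescaled charts are uniformly bounded. Let $C_{b}^{\infty}=\bigcap_{s}C_{b}^{s}$.
\end{definition}

Decreasing $\varepsilon_{0}$ gives equivalent norms. The space $C_{b}^{\infty}$ consists of the smooth functions for which all $(x\partial_{x})^{k}\partial_{y}^{a}f$ are bounded, so it is invariant under $V=\omega x\partial_{x}$. Note that
\begin{equation}\label{Euler}
\Delta V=(V+2)\Delta\quad\text{on }\{x<1/2\}.
\end{equation}

\begin{lemma}\label{LemD}
$\mathcal D^{\infty}$ consists of the $f\in C^{\infty}(\mathbb B^{\circ})$ for which all $\Delta^{k}f$, $k\geq0$, are bounded. It contains $C_{c}^{\infty}(\mathbb B^{\circ})$ and each $\omega\mathcal P_{\beta}$, it embeds into $C_{b}^{\infty}$, and $V$ acts continuously on it.
\end{lemma}
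\begin{proof}
Elements of $\mathcal D^{\infty}$ are smooth by elliptic regularity. Conversely, if $f$ is smooth and $f,\Delta f$ are bounded, then
$$
\|\nabla(\chi_{k}f)\|_{2}^{2}=\int_{M}|f|^{2}|\nabla\chi_{k}|^{2}-\mathrm{Re}\int_{M}\chi_{k}^{2}\bar f\Delta f
$$
is bounded in $k$. So $f$ lies in the form domain, and hence in $\mathcal D(A_{2})$. Iteration gives the first claim, from which the inclusions of $C_{c}^{\infty}(\mathbb B^{\circ})$ and $\omega\mathcal P_{\beta}$ follow. Interior elliptic estimates in the rescaled charts give $\mathcal D^{\infty}\hookrightarrow C_{b}^{\infty}$. Finally, $\Delta^{k}Vf=(V+2k)\Delta^{k}f$ near the tips by \eqref{Euler}.
\end{proof}

\begin{lemma}\label{LemHeat}
For $0\leq s\leq s'$ and $0<t\leq1$ we have
$$
\|e^{-tA}f\|_{C_{b}^{s'}}\leq Ct^{-(s'-s)/2}\|f\|_{C_{b}^{s}}.
$$
If $f\in C_{b}^{\infty}$, then $e^{-tA}f$ is smooth on $[0,\infty)\times\mathbb B^{\circ}$.
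\end{lemma}
\begin{proof}
Work in the rescaled chart at $z$ and let $r=\tilde x(z)\leq1$. The function $v(\tau)=e^{-r^{2}\tau A}f$ is bounded by $\|f\|_{\infty}$ and solves a uniformly parabolic equation whose coefficients are bounded in $C^{\infty}$. For $\tau\geq1$, interior estimates bound all its derivatives on the half ball.

For $\tau\leq1$, extend the coefficients from a slightly smaller ball to $\mathbb R^{d}$. Let $v_{1}$ solve the Cauchy problem in $\mathbb R^{d}$ whose datum is $f$ times a cut-off function that equals $1$ near the closed half ball. The standard estimates for this problem give $\|v_{1}(\tau)\|_{C^{s'}}\leq C\tau^{-(s'-s)/2}\|f\|_{C_{b}^{s}}$, and $v_{1}$ is smooth up to $\tau=0$ if $f$ is smooth. Near the closed half ball, $v-v_{1}$ extended by zero to $\tau<0$ is a bounded solution, so all its derivatives are bounded by $C\|f\|_{\infty}$. Since $\tau=t/r^{2}\geq t$, the lemma follows.
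\end{proof}

Next we prove a scale invariant Taylor formula at the tips. We write $\|\cdot\|_{Y}$ for the norm of $L^{2}(Y)$.

\begin{lemma}\label{LemTaylor}
Let $\nu\in(0,\infty)\backslash\mathcal I_{0}$, let $k\geq\nu/2$ be an integer, and put $[f]_{r}=\max_{0\leq i\leq k}r^{2i}\|A^{i}f\|_{\infty}$. There are linear maps $\pi_{\beta}:\mathcal D^{\infty}\to\mathcal P_{\beta}$, $\beta<\nu$, such that for $0<r\leq1$ and $0<x\leq1/2$
$$
\|\pi_{\beta}f(x)\|_{Y}\leq C(x/r)^{\beta}[f]_{r},\qquad\Big\|f(x)-\sum_{\beta<\nu}\pi_{\beta}f(x)\Big\|_{Y}\leq C(x/r)^{\nu}[f]_{r}.
$$
\end{lemma}
\begin{proof}
We first show a local statement. If $f\in C^{\infty}((0,1]\times Y)$ and $|\Delta^{i}f|\leq1$ for $0\leq i\leq k$, then $f=P+F$ with $P$ in a fixed bounded subset of $\bigoplus_{\beta<\nu}\mathcal P_{\beta}$ and $\|F(x)\|_{Y}\leq Cx^{\nu}$.

This is trivial for $\nu<0$. Since $\nu-2\notin\mathcal I_{0}$, we may assume it by induction for $\Delta f$, $\nu-2$ and $k-1$. For $\phi\in E_{j}$ we have
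$$
\Delta(x^{\alpha_{j}+2i+2}\phi)=(2i+2)(2\alpha_{j}+2i+d)x^{\alpha_{j}+2i}\phi.
$$
So, after subtracting an element of $\bigoplus_{\beta<\nu}\mathcal P_{\beta}$ from $f$, we can assume that $\|\Delta f(x)\|_{Y}\leq Cx^{\nu-2}$. In the variable $s=\log x$, the $E_{j}$-component of the equation $\Delta(x^{\nu}v)=\Delta f$ reads
$$
(\partial_{s}+\nu-\alpha_{j})(\partial_{s}+\nu+\alpha_{j}+n-1)v_{j}=(x^{2-\nu}\Delta f)_{j}.
$$
Extend the right hand side by zero to $s>0$. Each of the two factors is inverted on $\mathbb R$ by convolution with a kernel bounded by $e^{-\varepsilon|s|}$, where $\varepsilon=\min_{j}|\nu-\alpha_{j}|>0$. This yields a solution $v$ that is continuous with values in $L^2(Y)$ and has $\|v(x)\|_{Y}\leq C$.

The components of $f-x^{\nu}v$ are bounded solutions of the homogeneous equations on $(0,1]$. Hence $f-x^{\nu}v=\sum_{j}x^{\alpha_{j}}\phi_{j}$, with $\phi_{j}\in E_{j}$ and $\sum_{j}\|\phi_{j}\|_{Y}^{2}\leq C$. The sum of the terms with $\alpha_{j}>\nu$ has norm at most $Cx^{\nu}$. This proves the local statement, and $P$ is clearly unique.

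Applying it to $f(rx/2,y)$ gives the first estimate of the lemma, and the second one for $x\leq r/2$. For $x\geq r/2$ the second estimate follows from the first.
\end{proof}

Let $\mathcal R^{N}=\mathcal O^{N}\oplus\bigoplus_{\beta<N}\omega\mathcal P_{\beta}\subset\mathcal T^N_\sigma$, and put $\mathcal R^{0}=\mathcal T^{0}=C_{b}^{\infty}$.

\begin{theorem}\label{ThChar}
Let $N>0$, let $k\geq N/2$ be an integer and let $f\in C_{b}^{\infty}$. Then $f\in\mathcal R^{N}$ if and only if
\begin{equation}\label{Besov}
\|A^{k}e^{-tA}f\|_{\infty}\leq C_{\nu}t^{\nu/2-k},\quad0<t\leq1,\quad\text{for each }\nu<N.
\end{equation}
In particular, $\mathcal D^{\infty}\hookrightarrow\mathcal R^{N}$ for all $N$.
\end{theorem}
\begin{proof}
The bound \eqref{Besov} is clear for $f\in\mathcal D^{\infty}$, and hence for $f\in\omega\mathcal P_{\beta}$. Let $f\in\mathcal O^{N}$, $0<\nu<N$, $r=\sqrt t$ and $\omega_{r}(x)=\omega(x/r)$. Then $\|\omega_{r}f\|_{\infty}\leq Cr^{\nu}$. Moreover, $(1-\omega_{r})f\in C_{c}^{\infty}(\mathbb B^{\circ})$ and $\|\Delta^{k}((1-\omega_{r})f)\|_{\infty}\leq Cr^{\nu-2k}$. Together with \eqref{analytic} this gives \eqref{Besov}.

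Conversely, assume \eqref{Besov}. By the spectral theorem,
$$
f=\sum_{i<k}\frac{A^{i}e^{-A}f}{i!}+\frac1{(k-1)!}\int_{0}^{1}f_{t}\,\frac{dt}t,\qquad f_{t}=(tA)^{k}e^{-tA}f.
$$
Let $0<\nu<\nu'<N$ with $[\nu,N)\cap\mathcal I_{0}=\emptyset$. By \eqref{analytic} and \eqref{Besov}, $[f_{t}]_{\sqrt t}\leq Ct^{\nu'/2}$. Apply Lemma \ref{LemTaylor} to the finite sum with $r=1$, and to $f_{t}$ with $r=\sqrt t$. The integrals $\int_{0}^{1}\pi_{\beta}f_{t}\,dt/t$, $\beta<\nu$, converge, and the remainders of the $f_t$ contribute at most $Cx^{\nu}\int_{0}^{1}t^{(\nu'-\nu)/2}dt/t$.

Hence there is a $P\in\bigoplus_{\beta<N}\mathcal P_{\beta}$, necessarily independent of $\nu$, such that $F=f-\omega P$ satisfies $\|F(x)\|_{Y}=O(x^{\nu})$ for all $\nu<N$. Also $F\in C_{b}^{\infty}$. In the rescaled charts, for each $i$ and $\varepsilon\in(0,1)$ there is an $i'$ with $\|F\|_{C^{i}}\leq C\|F\|_{L^{2}}^{1-\varepsilon}\|F\|_{C^{i'}}^{\varepsilon}$. Thus $F\in\mathcal O^{N}$. The last embedding is continuous by the closed graph theorem.
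\end{proof}

\section{The fractional Laplacian and its parametrix}

Let $L_{p}=A_{p}^{\sigma}$, $1\leq p\leq\infty$. The operators $-L_{p}$ generate the Markov semigroup subordinate to $e^{-tA}$. Hence $L_{p}$ is the part of $L_{1}$ in $L^{p}$, or in $C(M)$ if $p=\infty$, and we often omit the index. By \cite{BBW}, for $f\in\mathcal D(L_{\infty})$ we have, uniformly in $z\in M$,
\begin{equation}\label{jump}
Lf(z)=\lim_{\varepsilon\to0}\int_{M}(f(z)-f(z'))J_{\varepsilon}(z,z')dz',\qquad J_{\varepsilon}=\frac{\sigma}{\Gamma(1-\sigma)}\int_{\varepsilon}^{\infty}H_{t}\frac{dt}{t^{1+\sigma}}.
\end{equation}
The symmetric kernels $J_{\varepsilon}$ increase to a kernel $J$, and \eqref{Gauss} gives
\begin{equation}\label{Jbound}
J(z,z')\asymp\rho(z,z')^{-d-2\sigma}.
\end{equation}
We will also use the moment inequality
\begin{equation}\label{moment}
\|Lf\|_{\infty}\leq C\|f\|_{\infty}^{1-\sigma}\|Af\|_{\infty}^{\sigma},\quad f\in\mathcal D(A_{\infty}).
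\end{equation}

Recall that $f\in\mathcal H_{p}^{s,\gamma}=\mathcal H_{p}^{s,\gamma}(\mathbb B)$ means that $f\in H^{s}_{p,loc}(\mathbb B^\circ)$ and that $e^{(\gamma-d/2)r}(\omega f)(e^{-r},y)$ belongs to $H_{p}^{s}(\mathbb R\times Y)$. If $s>d/p$, such a function is $O(x^{\gamma-d/2})$. A dyadic partition of unity in $x$ represents these spaces as retracts of weighted spaces $\ell^{p}(H^{s}_{p})$. So, by \cite[Section 1.18.1]{Tr},
\begin{equation}\label{interp}
[\mathcal H_{p}^{s,\gamma},\mathcal H_{p}^{s+2,\gamma+2}]_{\sigma}=\mathcal H_{p}^{s+2\sigma,\gamma+2\sigma},\quad s,\gamma\in\mathbb R.
\end{equation}
We also need the maximal domain of $\Delta$, see \cite[Section 3]{RS1} or \cite[Section 3]{Sc}. Call the numbers $\alpha_{j}$ and $1-n-\alpha_{j}$ indicial roots, and suppose that $\gamma+2-d/2$ is not one of them. If $f,\Delta f\in\mathcal H_{p}^{s,\gamma}$, then $f$ is the sum of an element of $\mathcal H_{p}^{s+2,\gamma+2}$ and finitely many terms $\omega x^{\beta}\log^{l}(x)\psi(y)$, where $\beta<\gamma+2-d/2$ is an indicial root.

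\begin{lemma}\label{LemLin}
Let $p,q\in(1,\infty)$ satisfy $d/p+2\sigma/q<2\sigma$, and let $X_{0}=L^{p}$, $X_{1}=\mathcal D(L_{p})$. Then:\\
{\em (i)} $X\hookrightarrow C(M)$.\\
{\em (ii)} $aL_{p}$ has maximal $L^{q}$-regularity for each strictly positive $a\in C(M)$.\\
{\em (iii)} If $2\sigma-d/p<\alpha_{1}$ and $\gamma=d/2-d/p$, then $X_{0}=\mathcal H_{p}^{0,\gamma}$ and $X_{1}=\mathcal H_{p}^{2\sigma,\gamma+2\sigma}\oplus\mathbb C_{\omega}$.
\end{lemma}
\begin{proof}
(i) By reiteration, $X\hookrightarrow\mathcal D(A_{p}^{s})$ for $s<\sigma(1-1/q)$, and we can choose $2s>d/p$.

(ii) The Dirichlet form $\|L^{1/2}f\|_{2}^{2}$ is also a Dirichlet form in $L^{2}(M,a^{-1}dz)$, where its operator is $aL_{2}$. The $L^{p}$-realization of $aL_{2}$ is its part in $L^{p}$ if $p\geq2$, and its closure in $L^{p}$ if $p<2$. The same is true for $L_{2}$, so this realization is $aL_{p}$. Now apply Theorem \ref{Lamb}.

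(iii) We use the maximal domain in the way it is used for real interpolation in \cite{RSc3}. The identity for $X_{0}$ is immediate. Since $C_{c}^{\infty}(\mathbb B^{\circ})$ is dense in $\mathcal H_{p}^{2,\gamma+2}$, this space embeds into $\mathcal D(A_{p})$. Theorem \ref{Lamb} and \eqref{interp} then give $\mathcal H_{p}^{2\sigma,\gamma+2\sigma}\hookrightarrow X_{1}$. Also $\mathbb C_{\omega}\subset\mathcal D^{\infty}\subset X_{1}$.

Conversely, $\Delta$ maps $L^{p}$ to $\mathcal H_{p}^{-2,\gamma-2}$ and $\mathcal D(A_{p})$ to $\mathcal H_{p}^{0,\gamma}$. By interpolation, each $f\in X_{1}$ satisfies $f,\Delta f\in\mathcal H_{p}^{2\sigma-2,\gamma+2\sigma-2}$. We have $\gamma+2\sigma-d/2\in(0,\alpha_{1})$. Hence $f$ is the sum of an element of $\mathcal H_{p}^{2\sigma,\gamma+2\sigma}$, which vanishes at the tips, and of terms $\omega x^{\beta}\log^{l}(x)\psi(y)$ with $\beta\leq0$. Since $f\in C(M)$, the sum of these terms lies in $\mathbb C_{\omega}$.
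\end{proof}

Define the operators
$$
G=\frac1{\Gamma(\sigma)}\int_{0}^{1}t^{\sigma-1}e^{-tA}dt,\qquad R=\varrho(A),\quad\text{where}\quad\varrho(\lambda)=\frac1{\Gamma(\sigma)}\int_{\lambda}^{\infty}s^{\sigma-1}e^{-s}ds.
$$
Clearly $G$ preserves $\mathcal D^{\infty}$ and every $L^{p}$. Since $\varrho(\lambda)=O(e^{-\lambda})$ and $e^{-A/2}$ maps $L^{1}$ to $L^{2}$, the map $R:L^{1}\to\mathcal D^{\infty}$ is continuous. By the spectral theorem,
\begin{equation}\label{param}
f=GLf+Rf,\quad f\in\mathcal D(L_{2}).
\end{equation}
Although $G$ is non-local, it is homogeneous of degree $2\sigma$ at the tips modulo $\mathcal D^{\infty}$.

\begin{lemma}[Homogeneity]\label{LemComm}
If $f\in C_{b}^{\infty}$, then $(V-2\sigma)Gf-GVf\in\mathcal D^{\infty}$.
\end{lemma}
\begin{proof}
Let $v(t)=e^{-tA}f$ and $\zeta(t)=Vv(t)+2tv'(t)-e^{-tA}Vf$. By Lemma \ref{LemD}, $\zeta\in C^{1}((0,\infty);\mathcal D^{\infty})$, and
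$$
\zeta'+A\zeta=F,\qquad F=(AV-VA-2A)v.
$$
By \eqref{Euler}, $F$ vanishes for $x<1/2$. So Lemma \ref{LemHeat} gives $F\in C([0,1];\mathcal D^{\infty})$. The same lemma shows that $Vv(t)\to Vf$ pointwise and boundedly as $t\to0$. Also $tv'(t)\to0$ in $L^{2}$, so that $\zeta(t)\to0$ in $L^{2}$. Therefore $\zeta(t)=\int_{0}^{t}e^{-(t-s)A}F(s)ds$, which belongs to $C([0,1];\mathcal D^{\infty})$. Integration by parts now gives
$$
VGf-2\sigma Gf+\frac{2}{\Gamma(\sigma)}v(1)-GVf=\frac1{\Gamma(\sigma)}\int_{0}^{1}t^{\sigma-1}\zeta(t)dt\in\mathcal D^{\infty},
$$
and $v(1)\in\mathcal D^{\infty}$.
\end{proof}

\begin{theorem}\label{ThG}
For all $s,N\geq0$ the maps $G:C_{b}^{s}\to C_{b}^{s+\sigma}$ and $G:\mathcal T^{N}\to\mathcal T_{\sigma}^{N+2\sigma}$ are continuous.
\end{theorem}
\begin{proof}
The first assertion follows by integrating the estimate of Lemma \ref{LemHeat}. In particular, $G$ preserves $C_{b}^{\infty}$. For the second one, by the closed graph theorem it suffices to prove the inclusion.

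{\em Step 1: The space $\mathcal R^{N}$}. Let $f\in\mathcal R^{N}$ and $k>N/2+\sigma$. By Theorem \ref{ThChar}, or by \eqref{analytic} if $N=0$, for each $\nu<N$ we have
$$
\|A^{k}e^{-tA}Gf\|_{\infty}\leq C\int_{0}^{1}s^{\sigma-1}(t+s)^{\nu/2-k}ds\leq Ct^{\nu/2+\sigma-k},\quad0<t\leq1.
$$
Hence $Gf\in\mathcal R^{N+2\sigma}$, again by Theorem \ref{ThChar}.

{\em Step 2: The spaces $\omega\mathcal Q_{\beta}$}. Let $f=\omega x^{\beta}\log^{l}(x)\psi(y)\in\omega\mathcal Q_{\beta}$ with $\beta\in\mathcal I$, $\beta<N$, and put $b=\beta+2\sigma$. Then $(V-\beta)^{l+1}f\in C_{c}^{\infty}(\mathbb B^{\circ})$. Repeated use of Lemmas \ref{LemD} and \ref{LemComm} shows that
$$
F=(V-b)^{l+1}Gf\in G(V-\beta)^{l+1}f+\mathcal D^{\infty}=\mathcal D^{\infty}\subset\mathcal R^{N+2\sigma}.
$$
On $\{x\leq1/2\}$ we solve $(x\partial_{x}-b)^{l+1}v=F$ term by term. A term $P\in\mathcal P_{\beta'}$ of $F$ contributes $(\beta'-b)^{-l-1}P$ if $\beta'\neq b$, and $P\log^{l+1}(x)/(l+1)!$ if $\beta'=b$. To the remainder $F_{0}\in\mathcal O^{N+2\sigma}$ we apply $l+1$ times the right inverse
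$$
F_{0}\mapsto\int_{0}^{1}s^{-b-1}F_{0}(sx,y)ds
$$
of $x\partial_{x}-b$. This preserves the estimates that define $\mathcal O^{N+2\sigma}$, because $b<N+2\sigma$. The smooth function $Gf-v$ solves the homogeneous equation, so it equals $x^{b}\sum_{i\leq l}\log^{i}(x)\psi_{i}(y)$ with $\psi_{i}\in C^{\infty}(Y)$. As $l+1\leq(b-2\alpha_{1})/2\sigma$, we obtain $Gf\in\omega\mathcal Q_{b}+\mathcal R^{N+2\sigma}$ with $b\in\mathcal I+2\sigma$.
\end{proof}

\section{Global solutions of the fractional porous medium equation}

We begin with the standard contraction property, compare \cite{PQRV} and \cite{RS2}.

\begin{lemma}\label{LemContr}
If $u,\tilde u$ are strong solutions, then $\int_{M}(u-\tilde u)_{+}$ is non-increasing in $t$. In particular, strong solutions are unique, and the flow preserves order and contracts $L^1$-distances. Moreover, $\int_{M}u$ is constant, and $\|u\|_{p}$ is non-increasing for each $p\in[1,\infty]$.
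\end{lemma}
\begin{proof}
For real $f\in\mathcal D(L_{1})$ we have $\int_{\{f>0\}}e^{-tL}f\leq\int_{M}e^{-tL}f_{+}=\int_{\{f>0\}}f$, so that $\int_{\{f>0\}}Lf\geq0$. Taking $f=u^{m}-\tilde u^{m}$ gives the first claim. The others follow from $\int_{M}Lf=0$, from comparison with the constant solutions, and from
\begin{equation}\label{layer}
\|u\|_{p}^{p}=p(p-1)\int_{0}^{\infty}k^{p-2}\int_{M}(u-k)_{+}\,dz\,dk,\quad1<p<\infty.\qedhere
\end{equation}
\end{proof}

If $u$ is classical, then the closedness of $L_{1}$ shows that $u^{m}$ is continuous with values in $\mathcal D(L_{\infty})$ for $t>0$, and that \eqref{FPME} holds pointwise. So we can use \eqref{jump}.

\begin{lemma}[A priori bounds]\label{LemBounds}
Let $p$ satisfy \eqref{adm}, let $\mathcal K\subset L^{p}_{+}$ be compact and let $\tau>0$. There is a $C$ such that each global classical solution with $u_{0}\in\mathcal K$ satisfies
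$$
C^{-1}\leq u(t)\leq C\quad\text{and}\quad\|u(t)-\bar u_{0}\|_{\infty}\leq Ce^{-t/C},\quad t\geq3\tau.
$$
\end{lemma}
\begin{proof}
Let $\kappa=2\sigma/d$, so that $p_*\kappa=1-m$. If $|S|\leq v\leq|M|/2$, then a ball of radius $Cv^{1/d}$ about any point $z$ has volume at least $2v$. So \eqref{Jbound} gives
\begin{equation}\label{iso}
\int_{M\backslash S}J(z,z')dz'\geq cv^{-\kappa},\quad z\in M.
\end{equation}
The functions $U(t)=\max u(t)$ and $\ell(t)=\min u(t)$ are monotone and locally Lipschitz for $t>0$. Where they are differentiable, their derivatives equal $\partial_{t}u$ at any point of maximum and of minimum respectively.

{\em Step 1: Upper bound for $p>p_{*}$}. The set $S=\{u(t)>U(t)/2\}$ has volume at most $(2\|u_{0}\|_{p}/U)^{p}$. As long as $U\geq C\|u_{0}\|_{p}$, \eqref{jump} and \eqref{iso} give
$$
U'\leq-c\|u_{0}\|_{p}^{-p\kappa}U^{1+\theta},\qquad\theta=m+p\kappa-1>0.
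$$
Hence $U(t)\leq C\|u_{0}\|_{p}+C(\|u_{0}\|_{p}^{p\kappa}/t)^{1/\theta}$.

{\em Step 2: Upper bound for $p=p_{*}>1$}. We use an iteration of De Giorgi type. Put
$$
F(t,k)=\int_{M}(u(t)-k)_{+},\qquad\varepsilon(t,K)=\sup_{k\geq K}k^{p-1}F(t,k).
$$
Both functions are non-increasing in each variable. Moreover, $\varepsilon(0,K)\leq\int_{\{u_{0}>K\}}u_{0}^{p}$, which tends to $0$ as $K\to\infty$, uniformly on $\mathcal K$. Let $K$ be large and write $\varepsilon=\varepsilon(t,K)$, which we may assume to be positive. For $s\geq t$ and $k\geq2K$,
$$
|\{u(s)>k\}|\leq\frac2kF(t,k/2)\leq\varepsilon(2/k)^{p}\leq|M|/2.
$$
By the symmetry of $J_{\varepsilon}$ in \eqref{jump}, by \eqref{iso} and by $m+p\kappa=1$, for almost all $s\geq t$ we get
\begin{align*}
-\partial_{s}F(s,k)&=\int_{\{u>k\}}\int_{\{u\leq k\}}(u^{m}(z)-u^{m}(z'))J(z,z')dz'dz\\
&\geq c\,\varepsilon^{-\kappa}k\,|\{u(s)>2k\}|.
\end{align*}
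So $\int_{t}^{t+\eta}|\{u(s)>2k\}|ds\leq C\varepsilon^{1+\kappa}k^{-p}$ for each $\eta>0$. Integrate over $k\geq k_{0}$, where $k_{0}\geq2K$, and use $p>1$. This gives $\eta F(t+\eta,2k_{0})\leq C\varepsilon^{1+\kappa}k_{0}^{1-p}$, that is,
$$
\varepsilon(t+\eta,4K)\leq C\eta^{-1}\varepsilon(t,K)^{1+\kappa}.
$$
The numbers $\varepsilon_{j}=\varepsilon(\tau(1-2^{-j}),4^{j}K)$ thus satisfy $\varepsilon_{j+1}\leq C\tau^{-1}2^{j+1}\varepsilon_{j}^{1+\kappa}$. Fix $K$ so large that $2C\tau^{-1}\varepsilon(0,K)^{\kappa}\leq2^{-1/\kappa}$ on $\mathcal K$. By induction $\varepsilon_{j}\leq2^{-j/\kappa}\varepsilon(0,K)$, so that $F(\tau,k)\leq Ck^{1-p-1/(2\kappa)}$ for $k\geq K$. By \eqref{layer}, $u(\tau)$ is uniformly bounded in $L^{p+1/(4\kappa)}$. Step 1 now bounds $U(t)$ for $t\geq2\tau$.

{\em Step 3: Lower bound and decay}. The mean $\bar u_{0}$ is bounded below on $\mathcal K$. Conservation of mass gives $|\{u\geq\bar u_{0}/2\}|\geq\bar u_{0}|M|/(2U)$, so that $\int_{M}u^{m}\geq c$ for $t\geq2\tau$. With $J_{*}=\inf J>0$, \eqref{jump} yields
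$$
\ell'\geq J_{*}\int_{M}(u^{m}-\ell^{m}),\qquad U'\leq-J_{*}\int_{M}(U^{m}-u^{m}).
$$
The first inequality implies $\ell'\geq J_{*}(c-|M|\ell^{m})$ for $t\geq2\tau$, which bounds $\ell(3\tau)$ from below. The two together give $(U-\ell)'\leq-J_{*}|M|(U^{m}-\ell^{m})\leq-c(U-\ell)$ for $t\geq3\tau$.
\end{proof}

For positive $u$, the substitution $w=u^{m}$ turns \eqref{FPME} into
\begin{equation}\label{weq}
w'+a(w)Lw=0,\quad w(0)=w_{0},\qquad\text{where}\quad a(w)=mw^{1-1/m}.
\end{equation}

\begin{theorem}\label{ThGlobal}
Let $p,q,X_{0},X_{1}$ be as in Lemma \ref{LemLin}, and let $X_{+}$ be the set of strictly positive elements of $X$. For each $w_{0}\in X_{+}$, \eqref{weq} has a solution $w$ that belongs to $\mathbb E(0,T)$ for all $T>0$, and $w^{1/m}$ is a classical solution of \eqref{FPME}. Near each point of $(0,\infty)\times X_{+}$, the map $(t,w_{0})\mapsto w(t)\in X$ extends holomorphically to an open subset of $\mathbb C\times X$.
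\end{theorem}
\begin{proof}
Lemma \ref{LemLin} and Theorem \ref{ClLi}, applied in the real subspaces, give a solution with values in $X_+$ on a maximal interval $[0,T_{*})$. Since $w^{1/m}$ is a strong solution, Lemma \ref{LemContr} gives $\min w_{0}\leq w\leq\max w_{0}$.

{\em Analyticity.} Let $0<T<T_{*}$. Since $\mathbb E(0,T)\hookrightarrow C([0,T]\times M)$, the map
$$
\Psi(v,\lambda,v_{0})=(v'+\lambda a(v)Lv,\,v(0)-v_{0})\in L^{q}(0,T;X_{0})\times X
$$
is holomorphic near $(w,1,w_{0})$ in $\mathbb E(0,T)\times\mathbb C\times X$. Its derivative in $v$ at this point is
$$
v\mapsto(v'+a(w)Lv+a'(w)(Lw)v,\,v(0)).
$$
Fix $t_{0}\in[0,T]$. On an interval $I$, the first component differs from $v'+a(w(t_{0}))Lv$ by a function whose norm in $L^{q}(I;X_{0})$ is at most
$$
C\sup_{t\in I}\|w(t)-w(t_{0})\|_{\infty}\|v\|_{\mathbb E(I)}+C\|Lw\|_{L^{q}(I;X_{0})}\sup_{t\in I}\|v(t)\|_{X}.
$$
By \eqref{MR} and a Neumann series, the linear problem is uniquely solvable on all intervals in a small neighborhood of $t_{0}$. Finitely many such neighborhoods cover $[0,T]$, so the derivative is an isomorphism.

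The implicit function theorem provides a holomorphic solution $v(\lambda,v_{0})$ of $\Psi=0$. For real $\lambda$ and $v_{0}$ it is real and positive, and by uniqueness $v(\lambda,v_{0})(T)$ is the value at time $\lambda T$ of the solution with datum $v_{0}$. This gives the holomorphic extension near $(T,w_{0})$. In particular, $w^{1/m}$ is classical.

{\em Continuation.} Suppose that $T_{*}<\infty$. By Lemma \ref{LemHolder}, $w$ is uniformly continuous on $[T_{*}/2,T_{*})\times M$. So $a(w(t))$ converges uniformly to a strictly positive $a_{*}\in C(M)$ as $t\to T_{*}$. Apply \eqref{MR} on $(t_{1},T)$ to
$$
w'+a_{*}Lw=(a_{*}-a(w))Lw.
$$
If $t_{1}$ is close to $T_{*}$, the right hand side can be absorbed, and $\|w\|_{\mathbb E(t_{1},T)}$ is bounded independently of $T<T_{*}$. Hence $w\in\mathbb E(0,T_{*})$ and $w(T_{*})\in X_{+}$. Theorem \ref{ClLi} then extends $w$ beyond $T_{*}$, a contradiction.
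\end{proof}

\subsubsection*{Proof of Theorem \ref{ThMR}}
By Lemma \ref{LemLin} (iii), the spaces in the statement are $X$ and $\mathbb E(0,T)$. For $\Phi\in C^{\infty}(\mathbb R)$ and real $f\in X_{1}$ we have
$$
\|\Phi(f)\|_{X_{1}}\leq C(\|f\|_{\infty})(1+\|f\|_{X_{1}}).
$$
Indeed, Moser's estimate \cite[Section 3.1]{Ta} states that $\|\Theta(v)\|_{H^{s}_{p}}\leq C(\|v\|_{\infty})\|v\|_{H^{s}_{p}}$ for $s>0$ and smooth $\Theta$ with $\Theta(0)=0$. We apply it in the interior, and on each dyadic piece of the collar with $v=f-c$ and $\Theta=\Phi(c+\cdot)-\Phi(c)$, where $c$ is the value of $f$ at the tip. Then we take the weighted $\ell^{p}$-sum.

It follows that real powers of strictly positive elements of $\mathbb E(0,T)$ belong to $\mathbb E(0,T)$. Each element of $X_{+}$ is the initial value of such a function for small $T$, so $u_{0}^{m}\in X_{+}$. Theorem \ref{ThGlobal} now gives the solution $u=w^{1/m}\in\mathbb E(0,T)$, and Lemma \ref{LemContr} gives uniqueness. \hfill$\square$

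\section{Asymptotics of the solutions at the conical tips}

The sets $\mathcal I_{0}$ and $\mathcal I$ are chosen so that $\mathcal T^{N}$ is stable under the non-linearity.

\begin{lemma}[Composition]\label{LemComp}
Let $Z$ be one of the spaces $C_{b}^{s}$, $\mathcal T^{N}$, where $s,N\geq0$. Let $\Omega$ be an open subset of a complex Banach space, and let $w:\Omega\to Z$ be holomorphic with $\inf\mathrm{Re}\,w>0$. Then $w^{1/m}:\Omega\to Z$ is holomorphic.
\end{lemma}
\begin{proof}
Let $\Phi$ be any holomorphic function on the right half plane. In the Banach algebra $C_{b}^{s}$ the spectrum of a function is the closure of its range. So the holomorphic functional calculus shows that $\Phi(w)$ is holomorphic if $Z=C_{b}^{s}$, and hence also if $Z=\mathcal T^{0}$.

Let $N>0$. The product of $x^{\alpha_{j}+2k}E_{j}$ and $x^{\alpha_{j'}+2k'}E_{j'}$ is homogeneous of some degree $\beta$. It lies in $\mathcal P_{\beta}$ if $j=0$ or $j'=0$, and in $\mathcal Q_{\beta}$ otherwise. Also $(\mathcal P_{\beta}+\mathcal Q_{\beta})\mathcal Q_{\beta'}\subset\mathcal Q_{\beta+\beta'}$, and $\mathcal O^{N}$ is an ideal in $C_{b}^{\infty}$. Hence $\mathcal T^{N}$ is an algebra with continuous multiplication.

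Put $f=\omega\pi_{0}w+1-\omega$ and $v=w-f$. Then $v$ is holomorphic with values in $\mathcal T^{N}$ and in $\mathcal O^{\varepsilon}$, where $\varepsilon=\min\{N,\alpha_{*}\}$. For an integer $K\geq N/\varepsilon$, Taylor's formula gives
\begin{equation}\label{TaylorPhi}
\Phi(w)=\sum_{k<K}\frac{\Phi^{(k)}(f)}{k!}v^{k}+v^{K}\int_{0}^{1}\frac{(1-s)^{K-1}}{(K-1)!}\Phi^{(K)}(f+sv)ds.
\end{equation}
The functions $\Phi^{(k)}(f)$ are holomorphic with values in $C_{b}^{\infty}$ and locally constant on $\{x\leq1/2\}$. So they, and with them the finite sum, are holomorphic with values in $\mathcal T^{N}$. In the last term, $v^{K}$ is holomorphic with values in $\mathcal O^{N}$, and the integral with values in $C_{b}^{\infty}$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{ThMain}}
Uniqueness is contained in Lemma \ref{LemContr}. Fix $p_{0},q_{0}\in(1,\infty)$ with $d/p_{0}+2\sigma/q_{0}<2\sigma$, and let $X_{0},X_{1},X,X_{+}$ be the corresponding spaces of Theorem \ref{ThGlobal}. Throughout, $w=u^{m}$.

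{\em Step 1: Data with $w_{0}\in X_{+}$}. Let $\Omega\subset\mathbb C\times X$ be a small ball about a point of $(0,\infty)\times X_{+}$. By Theorem \ref{ThGlobal}, $(t,w_{0})\mapsto w(t)$ is holomorphic from $\Omega$ to $C_{b}^{0}$, with $\inf\mathrm{Re}\,w>0$. By \eqref{FPME} and \eqref{param},
\begin{equation}\label{boot}
w=Rw-G\,\partial_{t}(w^{1/m})
\end{equation}
at the real points of $\Omega$, and hence on all of $\Omega$. The term $Rw$ is holomorphic with values in $\mathcal D^{\infty}$, which embeds into every $C_{b}^{s}$ and $\mathcal T_{\sigma}^{N}$.

If $w$ is holomorphic from $\Omega$ to $C_{b}^{s}$, then so is $\partial_{t}(w^{1/m})$ by Lemma \ref{LemComp}. By \eqref{boot} and Theorem \ref{ThG}, $w$ is then holomorphic from $\Omega$ to $C_{b}^{s+\sigma}$. By induction it is holomorphic with values in $C_{b}^{\infty}=\mathcal T^{0}$. In the same way, holomorphy with values in $\mathcal T^{N}$ implies holomorphy with values in $\mathcal T_{\sigma}^{N+2\sigma}\subset\mathcal T^{N+2\sigma}$. We conclude that $w:\Omega\to\mathcal T_{\sigma}^{N}$ and $u:\Omega\to\mathcal T^{N}$ are holomorphic for all $N$.

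{\em Step 2: Limits of classical solutions}. Let $u_{k}$ be global classical solutions with $u_{k}(0)\to u_{0}$ in $L^{p}_{+}$. By Lemma \ref{LemContr} they converge in $L^1$, uniformly in $t\geq0$, to some $u$. By Lemmas \ref{LemBounds} and \ref{LemHolder} and the Arzel\`a-Ascoli theorem, the convergence is locally uniform on $(0,\infty)\times M$, and $u>0$ there. We claim that $w_{k}(t_{0})\to w(t_{0})$ in $X$ for each $t_{0}>0$.

Let $a_{*}=a(w(t_{0}))$, $0<t_{1}<t_{0}$ and $v_{k}=(t-t_{1})w_{k}$. Then
$$
v_{k}'+a_{*}Lv_{k}=w_{k}+(a_{*}-a(w_{k}))Lv_{k},\qquad v_{k}(t_{1})=0.
$$
Apply \eqref{MR} on $(t_{1},t_{0})$ with a time exponent $q_{1}>q_{0}$. If $t_{0}-t_{1}$ is small and $k$ is large, the last term can be absorbed. So $w_{k}(t_{0})$ is bounded in $\widetilde X=(X_{1},X_{0})_{1/q_{1},q_{1}}$. It converges in $X_{0}$, and by reiteration
\begin{equation}\label{intineq}
\|f\|_{X}\leq C\|f\|_{X_{0}}^{\eta}\|f\|_{\widetilde X}^{1-\eta}
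\end{equation}
for some $\eta\in(0,1)$. The claim follows.

{\em Step 3: General data}. The functions $u_{0}$ with $u_{0}^{m}\in X_{+}$ are dense in $L^{p}_{+}$, because $\mathcal D^{\infty}$ is dense in $C(M)$. Given $u_{0}\in L^{p}_{+}$, apply Step 2 to an approximating sequence of this kind. For each $t_{0}>0$ we obtain $w(t_{0})\in X_{+}$. By Lemma \ref{LemContr}, $w(t_{0}+\cdot)$ is the solution of Theorem \ref{ThGlobal} with this datum. Thus $u$ is a classical solution, and Step 1 gives the asserted analyticity. Step 2 now applies to all convergent sequences of data in $L^{p}_{+}$, and together with Step 1 it gives the continuous dependence.

Finally, $w(t)\to\bar u_{0}^{m}$ exponentially in $C(M)$ by Lemma \ref{LemBounds}. Step 2, applied to $u(t_{k}+\cdot)$ for arbitrary $t_{k}\to\infty$, shows that $w(t)$ is bounded in $\widetilde X$ for $t\geq1$. By \eqref{intineq} the convergence is exponential in $X$. By Step 1, for each continuous seminorm of $\mathcal T^{N}$ the map $w_{0}\mapsto u(1)$ is Lipschitz near $\bar u_{0}^{m}\in X_{+}$. This proves the last assertion. \hfill$\square$

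\begin{corollary}\label{CorRS}
Let $p,q\in(1,\infty)$, $s\geq0$ and $0<\gamma+2-d/2<\alpha_{*}$, which is the range of weights in \cite{RS1}. Let $\underline\Delta_{s}$ be the realization of $\Delta$ in $\mathcal H_{p}^{s,\gamma}$ with domain $\mathcal H_{p}^{s+2,\gamma+2}\oplus\mathbb C_{\omega}$. Then each solution
$$
u\in W^{1,q}(0,T;\mathcal H_{p}^{s,\gamma})\cap L^{q}(0,T;\mathcal H_{p}^{s+2\sigma,\gamma+2\sigma}\oplus\mathbb C_{\omega})
$$
of $u'+(-\underline\Delta_{s})^{\sigma}u^{m}=0$ provided by \cite[Theorem 1.3]{RS1} extends to a solution in this class for every $T>0$.
\end{corollary}
\begin{proof}
Since $\gamma>-d/2$, we have $\mathcal H_{p}^{s,\gamma}\hookrightarrow L^{1}$. The space $C_{c}^{\infty}(\mathbb B^{\circ})\oplus\mathbb C_{\omega}\subset\mathcal D^{\infty}$ is a core of $\underline\Delta_{s}$, so that $-\underline\Delta_{s}\subset A_{1}$. The resolvents are therefore consistent, and $(-\underline\Delta_{s})^{\sigma}\subset L_{1}$. Hence $u$ is a strong solution, and it agrees with the one in Theorem \ref{ThMain}. For the latter, $u$ and $u^{m}$ are analytic on $(0,\infty)$ with values in $\mathcal O^{\alpha_{*}}\oplus\mathbb C_{\omega}\hookrightarrow\mathcal D(\underline\Delta_{s})$.
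\end{proof}

\subsubsection*{Proof of Theorem \ref{ThSharp}}
We keep the notation of the proof of Theorem \ref{ThMain}.

(i) Here $m<1$, and either $p<p_{*}$ or $p=p_{*}=1$. We use the familiar device of integrating the equation in time and passing to potentials. By Lemma \ref{LemContr}, the solution map $u_{0}\mapsto u(T)$ extends from the data with $u_{0}^{m}\in X_{+}$ to a contraction $S(T)$ of $L^{1}_{+}$, and every strong solution equals $S(t)u_{0}$.

For $u_{0}^{m}\in X_{+}$, the function $W=\int_{0}^{T}u^{m}dt$ satisfies $LW=u_{0}-u(T)$ and $\|W\|_{p/m}\leq T\|u_{0}\|_{p}^{m}$. So \eqref{param} gives
$$
\|G(u_{0}-S(T)u_{0})\|_{p/m}\leq CT\|u_{0}\|_{p}^{m}.
$$
By density and Fatou's lemma this holds for all $u_{0}\in L^{p}_{+}$. Hence $Gu_{0}\in L^{p/m}$ whenever $S(T)u_{0}$ is bounded for some $T$. If this were so for all $u_{0}\in L^{p}_{+}$, then $G:L^{p}\to L^{p/m}$ would be bounded by the closed graph theorem.

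By \eqref{Gauss}, the kernel of $G$ is at least $c\rho^{2\sigma-d}$. If $f_{r}$ is the characteristic function of the ball of radius $r$ about a tip, then $Gf_{r}\geq cr^{d}x^{2\sigma-d}$ for $r\leq x\leq1/2$ on that component of the collar. So $\|Gf_{r}\|_{p/m}/\|f_{r}\|_{p}$ is at least $cr^{2\sigma(1-p_{*}/p)}$ if $p<p_{*}$, and at least $c|\log r|^{m}$ if $p=p_{*}=1$. In both cases it is unbounded as $r\to0$. Thus, for some $u_{0}\in L^{p}_{+}$, the function $S(T)u_{0}$ is unbounded for every $T>0$.

(ii) Let $\Theta(t,u_{0})$ be a quantity that is analytic in $t$, continuous in $u_{0}\in L^{p}_{+}$ and real analytic in $w_{0}=u_{0}^{m}\in X_{+}$. Suppose that $\Theta(1,\cdot)$ does not vanish identically on the convex set $X_{+}$. Then it is non-zero on a dense subset of $X_{+}$, hence on an open dense subset of $L^{p}_{+}$. By analyticity in $t$, generically $\Theta\neq0$.

The proof of Theorem \ref{ThMain} shows that $\Theta=\pi_{\beta}u(t)$ has these regularity properties. We may assume that $\beta>0$. The map $\pi_{\beta}:\mathcal D^{\infty}\to\mathcal P_{\beta}$ is continuous and onto. So there is a real eigenfunction $\varphi$, $A\varphi=\lambda\varphi$, with $\pi_{\beta}\varphi\neq0$. It is not constant, and hence $\lambda>0$. For $w_{0}=1+\varepsilon\varphi$, differentiation of \eqref{weq} at $\varepsilon=0$ gives
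\begin{equation}\label{linearized}
w(t)=1+\varepsilon e^{-mt\lambda^{\sigma}}\varphi+O(\varepsilon^{2}).
\end{equation}
Thus $\pi_{\beta}u(1)=m^{-1}\varepsilon e^{-m\lambda^{\sigma}}\pi_{\beta}\varphi+O(\varepsilon^{2})$, which is non-zero for small $\varepsilon\neq0$.

(iii) Let $b(t)$ be the integral over $Y$ of $x^{-2\alpha_{1}}\pi_{2\alpha_{1}}u(t)$; this function does not depend on $x$. Since $\alpha_{1}\notin\mathbb N$, all elements of $\mathcal P_{2\alpha_{1}}$ have integral zero over $Y$, and $\pi_{\alpha_{1}}w(t)=x^{\alpha_{1}}\phi(t)$ with $\phi(t)\in E_{1}$.

All terms of $w$ of order at most $2\alpha_{1}$ are sums of elements of the spaces $x^{\alpha_{j}+2k}E_{j}$. Insert them in \eqref{TaylorPhi} with $\Phi(w)=w^{1/m}$. A product that has at most one factor with $j\geq1$ lies in some $\mathcal P_{\beta}$. The only other product of order $2\alpha_{1}$ is $(x^{\alpha_{1}}\phi)^{2}$. Therefore
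$$
b(t)=\frac{1-m}{2m^{2}}\int_{Y}(\pi_{0}w(t))^{1/m-2}\phi(t)^{2}.
$$
Use \eqref{linearized} with $\pi_{\alpha_{1}}\varphi\neq0$. Then $b$ is jointly analytic in $(t,\varepsilon)$, and $b(t)=b_{0}\varepsilon^{2}e^{-2mt\lambda^{\sigma}}+O(\varepsilon^{3})$ with $b_{0}\neq0$. The argument in (ii) shows that generically $b(t)b'(t)\neq0$. At such a time, neither $\pi_{2\alpha_{1}}u(t)$ nor $\pi_{2\alpha_{1}}u'(t)$ belongs to $\mathcal P_{2\alpha_{1}}$.

Suppose that at this time $\pi_{2\alpha_{1}+2\sigma}w(t)\in\mathcal P_{2\alpha_{1}+2\sigma}$. Since $2\alpha_{1}+2\sigma$ is the least element of $\mathcal I+2\sigma$, we get $w(t)\in\mathcal R^{N+2\sigma}$ for some $N>2\alpha_{1}$. By Theorem \ref{ThChar} and \eqref{moment}, for large $k$ and all $\nu<N$,
$$
\|A^{k}e^{-sA}Lw(t)\|_{\infty}\leq C\|A^{k}e^{-sA}w(t)\|_{\infty}^{1-\sigma}\|A^{k+1}e^{-sA}w(t)\|_{\infty}^{\sigma}\leq Cs^{\nu/2-k}.
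$$
As $Lw(t)=-u'(t)\in C_{b}^{\infty}$, Theorem \ref{ThChar} gives $u'(t)\in\mathcal R^{N}$, a contradiction. \hfill$\square$

\section{Appendix}

Here we prove the H\"older estimate used above. The proof adapts to $M$ the Euclidean argument of Silvestre \cite{Si}.

\begin{lemma}\label{LemHolder}
For $K\geq1$ and $\tau>0$ there are $\delta,C>0$ with the following property. Let $w\in C^{1}([t_{0}-\tau,t_{0}];C(M))$ be real, take values in $\mathcal D(L_{\infty})$, and satisfy $w'+aLw=0$ for a function $a$ with $K^{-1}\leq a(t,z)\leq K$. Then, for all $t\in[t_{0}-\tau,t_{0}]$ and $z,z_{0}\in M$,
$$
|w(t,z)-w(t_{0},z_{0})|\leq C\big((t_{0}-t)^{1/2\sigma}+\rho(z,z_{0})\big)^{\delta}\sup|w|.
$$
\end{lemma}
\begin{proof}
Write $B_{r}=B_{r}(z_{0})$ and $Q_{r}=[t_{0}-r^{2\sigma},t_{0}]\times B_{r}$, where $r\leq r_{0}=\min\{1,\tau^{1/2\sigma}\}$. All constants below are independent of $z_{0}$ and $r$.

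{\em Step 1: A barrier}. For a fixed large $\Lambda\geq8$ there is a smooth $0\leq\chi\leq1$, locally constant near the tips, with $\chi=1$ on $B_{r/\Lambda}$, $\chi=0$ outside $B_{r/2}$ and $|\Delta\chi|\leq Cr^{-2}$. Indeed, if $z_{0}$ is within distance $r/8$ of a tip, take $\omega(2x/r)$ on that component of the collar. Otherwise take a Euclidean bump function in the rescaled chart at $z_{0}$.

By \eqref{moment}, $|L\chi|\leq Cr^{-2\sigma}$. For $b=\chi^{2}\in\mathcal D^{\infty}$, \eqref{jump} gives
$$
Lb(z)=2\chi(z)L\chi(z)-\int_{M}(\chi(z)-\chi(z'))^{2}J(z,z')dz'.
$$
Restricting the integral to $B_{r/\Lambda}$, we find $c_{0},C_{0}>0$ such that
\begin{equation}\label{barrier}
r^{2\sigma}Lb\leq C\chi-c(1-\chi)^{2}\leq C_{0}b-c_{0}\quad\text{on }B_{r}.
\end{equation}
After decreasing $c_{0}$, we also have $r^{2\sigma}J\geq c_{0}/|B_{r}|$ on $B_{r}\times B_{r}$.

{\em Step 2: Decay of the oscillation}. Use the time variable $s=1+(t-t_{0})/r^{2\sigma}\in[0,1]$, and put $s_{0}=1-\Lambda^{-2\sigma}$ and $\theta=c_{0}s_{0}e^{-KC_{0}}/(2K)$. Let $v$ be a solution with
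\begin{equation}\label{tails}
|v|\leq2\Lambda^{i\delta}-1\quad\text{on }[0,1]\times B_{\Lambda^{i}r},\quad i\in\mathbb N_{0}.
\end{equation}
We claim that, if $\delta$ is small, then $v\leq1-\theta$ on $Q_{r/\Lambda}$ or $-v\leq1-\theta$ on $Q_{r/\Lambda}$.

Let $\varphi(s)\in[0,2]$ be the mean of $1-v(s)$ over $B_{r}$. Replacing $v$ by $-v$ if necessary, assume that $\int_{0}^{s_{0}}\varphi\geq s_{0}$. Define $\eta\geq0$ by
$$
\eta'=c_{0}K^{-1}\varphi-KC_{0}\eta,\qquad\eta(0)=0.
$$
Then $\eta\geq2\theta$ on $[s_{0},1]$. So it suffices to show that $W=v+\eta b$ satisfies $W\leq1+\theta s$ on $[0,1]\times\overline{B_{r}}$.

If not, $W-\theta s$ has on this set a maximum greater than $1$ at some point $(s,z)$. Then $s>0$ and $b(z)>0$, so that $z\in B_{r/2}$, and $\partial_{s}W(s,z)\geq\theta$. For $z'\in B_{r}$, the difference $W(s,z)-W(s,z')$ is non-negative and at least $1-v(s,z')-\eta(s)$. For $z'\notin B_{r}$ it is at least $1-v(s,z')$. Hence \eqref{jump}, \eqref{Jbound} and \eqref{tails} give, at $(s,z)$,
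$$
r^{2\sigma}LW\geq c_{0}(\varphi-\eta)-e(\delta),\qquad e(\delta)=C\sum_{i\geq1}(\Lambda^{i\delta}-1)\Lambda^{-2\sigma i}.
$$
By \eqref{barrier}, $r^{2\sigma}Lv\geq c_{0}\varphi-C_{0}\eta b-e(\delta)$ at this point. Consequently
$$
\theta\leq\partial_{s}W=-ar^{2\sigma}Lv+\eta'b\leq-c_{0}K^{-1}(1-b)\varphi+Ke(\delta)\leq Ke(\delta).
$$
Since $e(\delta)\to0$ as $\delta\to0$, this is impossible for small $\delta$.

{\em Step 3: Iteration}. Take $\delta$ so small that also $\Lambda^{-\delta}\geq1-\theta/2$, and let $r_{k}=\Lambda^{-k}r_{0}$. Assuming $w\neq0$, we construct nested closed intervals $I_{k}\supset w(Q_{r_{k}})$ of length $\Lambda^{-k\delta}|I_{0}|$, starting from $I_{0}=[-\sup|w|,\sup|w|]$. Given $I_{0},\dots,I_{k}$, let $v$ be the composition of $w$ with an affine map of $I_{k}$ onto $[-1,1]$. Then $v$ is a solution that satisfies \eqref{tails} with $r=r_{k}$, and Step 2 provides $I_{k+1}$. The estimate follows.
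\end{proof}

\end{document}
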